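\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\W}{\mathcal W}

\title[A short proof of closed-loop convergence]{A short proof of the closed-loop convergence theorem for mean field games}
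\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lacker states that all limit points of closed-loop approximate Nash equilibria of $n$-player stochastic differential games are weak mean field equilibria. We give a short, self-contained proof under the original hypotheses. If the drifts of two players are removed by a change of measure, then these two become independent Brownian motions, however the others react. By a variance computation, a randomly chosen player whose drift is removed is therefore asymptotically independent of the empirical measure. This handles all deviations at once, and the Nash property passes to the limit by lower semicontinuity of the value of a one-player control problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that mean field games describe the large-population limits of closed-loop Nash equilibria. In the games we consider, defined precisely in Section \ref{se:setup}, the states $\bm X=(X^1,\ldots,X^n)$ of $n$ players evolve by
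\begin{equation}\label{eq:nSDE}
dX^k_t=b(t,X^k_t,\mu^n_t,\alpha^k(t,\bm X))\,dt+dW^k_t,\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t},
\end{equation}
and player $k$ receives the payoff
\begin{equation}\label{eq:npayoff}
J^n_k(\alpha^1,\ldots,\alpha^n)=\E\left[\int_0^Tf(t,X^k_t,\mu^n_t,\alpha^k(t,\bm X))\,dt+g(X^k_T,\mu^n_T)\right].
\end{equation}
Each control $\alpha^k$ is an arbitrary measurable function of the past of all $n$ states. The theory of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC} predicts that, in equilibrium and for large $n$, the flow $\mu^n$ is close to a mean field equilibrium (MFE).

For open-loop controls, this was established by compactness methods in \cite{Fischer,Lacker16}. For closed-loop controls, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved it when the master equation has a smooth solution, a regime in which the MFE is unique. Lacker \cite[Theorem 2.7]{Lacker20}\footnote{Statement numbers in \cite{Lacker20} refer to the arXiv version of August 2018.} removed the smoothness and uniqueness requirements. He showed that $(\mu^n)$ is tight and that each of its limit points is a \emph{weak} MFE, in which the measure flow may be random. This is the theorem we reprove.

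The hard part is the optimality of the limiting control, because one player's deviation may provoke a response from the whole population. In \cite{Lacker20}, each player $k$ in turn tries a fixed alternative control, the effect is recorded by a Girsanov density $\zeta^k$, and the resulting payoffs are averaged over $k$. The limit of this average is found from the empirical measure of the quadruples (state, density, noise, relaxed control), using a controlled martingale problem and martingale measures. Lacker and Le Flem \cite{LLF}, who also allow common noise and unbounded coefficients, simplified this step by means of the superposition principle of \cite{LSZ} for stochastic Fokker--Planck equations. Theirs is the simplest earlier proof known to us. Djete \cite{Djete23,Djete26} has extended the theorem to interactions through the controls and to non-exchangeable games. In both \cite{Lacker20} and \cite{LLF}, one fixes the deviation first and then proves a limit theorem for the particle system weighted by the densities $\zeta^k$.

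We pass to the limit before choosing a deviation. Write $\zeta^k$ as a product of two densities. The first, $Z^k$, removes the equilibrium drift of player $k$, and the second installs the new drift. The second is a fixed function of $(X^k,\mu^n)$, so the unknown equilibrium strategies enter only through the first. For the first there is an exact identity: if $\W$ is the law of a Brownian motion with the players' initial distribution, then
\begin{equation}\label{eq:key}
\E\big[Z^jh(X^j)\,Z^kh(X^k)\big]=\Big(\int h\,d\W\Big)^2,\qquad j\ne k,
\end{equation}
because $Z^jZ^k$ removes both drifts. Thus the variables $Z^kh(X^k)$ are uncorrelated. This replaces the tightness argument, the limit equation and the identification theorem for the weighted system by the $L^2$ law of large numbers.

The remainder of the proof is shortened as well. We obtain the equilibrium control by disintegrating one \emph{deterministic} measure, so that random measures on spaces of relaxed controls and jointly measurable families of conditional laws are not needed. No mimicking theorem or superposition principle is used, and no result of \cite{Lacker20,LLF} is assumed. We work in the setting of \cite{Lacker20} and do not address the broader models of \cite{LLF,Djete23,Djete26}.

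Several ingredients are borrowed. Averaging over the deviating player, expressing deviations by Girsanov densities, and reducing to continuous deviations all come from \cite{Lacker20}. The closest precursor of \eqref{eq:key} is the observation in \cite[Section 2.6]{Lacker20} that $\frac1n\sum_k\zeta^k\to1$ because the densities are orthogonal martingales. The principle that few noisily observed players can be influential is older; see \cite{FLP,AS}. Posing a control problem under a driftless measure is the classical weak formulation \cite{Benes,DV}, used for mean field games in \cite{CL}. Our equilibrium control is obtained, like that of \cite{Lacker20}, by conditioning in the manner of Gy\"ongy \cite{Gyongy} and then selecting in the manner of Filippov \cite{Filippov}. What we believe to be new is the use of \eqref{eq:key} to decouple a player from the population, and the resulting reduction of optimality to lower semicontinuity.

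Section \ref{se:setup} states the theorem and Section \ref{se:proof} proves it. Section \ref{se:relaxed} deduces the variant for relaxed equilibria. Two facts about SDEs with bounded drift are proved in Appendix \ref{ap:SDE}.

\section{Setup and main result}\label{se:setup}

For a Polish space $E$, let $\cP(E)$ be its set of Borel probability measures, with the bounded Lipschitz metric. We write $\cL(\cdot)$ for a law, $\cL(\cdot\,|\,\cdot)$ for a conditional law, and $\langle m,\varphi\rangle=\int\varphi\,dm$. Fix $T>0$ and $d\ge1$, and give the spaces
\[
\cC=C([0,T];\R^d),\qquad \cM=C([0,T];\cP(\R^d))
\]
their uniform metrics. A path $m$ stopped at time $t$ is denoted $m_{\wedge t}$; the map $(t,m)\mapsto m_{\wedge t}$ is continuous. Let $\Theta=[0,T]\times\R^d\times\cM$. A Borel function $F$ on $\Theta$ is \emph{semi-Markov} if $F(t,x,m)=F(t,x,m_{\wedge t})$ identically.

The data of the game are an initial law $\lambda\in\cP(\R^d)$, an action set $A$, and functions
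\[
(b,f):[0,T]\times\R^d\times\cP(\R^d)\times A\to\R^d\times\R,\qquad g:\R^d\times\cP(\R^d)\to\R.
\]
The hypotheses are those of \cite{Lacker20}.

\begin{assumptionA}
The set $A$ is compact and convex in a normed space, and each of $b,f,g$ is bounded and continuous.
\end{assumptionA}

\begin{assumptionB}
All of the sets $K(t,x,m)=\{(b(t,x,m,a),z):a\in A,\ z\le f(t,x,m,a)\}$ are convex.
\end{assumptionB}

We put $c=\sup|b|$ and let $\W\in\cP(\cC)$ be the law of Brownian motion with initial law $\lambda$.

\subsection{The $n$-player games}

Let $\A_n$ consist of the Borel maps $\alpha:[0,T]\times\cC^n\to A$ with $\alpha(t,\bm x)=\alpha(t,\bm x_{\wedge t})$. Given $\bm\alpha=(\alpha^1,\ldots,\alpha^n)\in\A_n^n$, consider \eqref{eq:nSDE} with independent Brownian motions $W^k$ and with $\bm X_0\sim\lambda^{\otimes n}$. Girsanov's theorem gives weak existence and uniqueness in law, so the payoffs \eqref{eq:npayoff} are well defined.

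\begin{definition}
For $\epsilon\ge0$, we call $\bm\alpha\in\A_n^n$ a \emph{closed-loop $\epsilon$-Nash equilibrium} if
\[
J^n_k(\alpha^1,\ldots,\alpha^{k-1},\beta,\alpha^{k+1},\ldots,\alpha^n)\le J^n_k(\bm\alpha)+\epsilon\qquad\text{for all }k\le n,\ \beta\in\A_n.
\]
\end{definition}

\subsection{The mean field game}

Suppose that $\xi\sim\lambda$, a Brownian motion $W$, and an $\cM$-valued random variable $\mu$ are independent. For each semi-Markov $\alpha:\Theta\to A$, the equation
\begin{equation}\label{eq:MFSDE}
dX_t=b(t,X_t,\mu_t,\alpha(t,X_t,\mu))\,dt+dW_t,\qquad X_0=\xi,
\end{equation}
has exactly one solution $X^\alpha$ adapted to the completed filtration of $(\xi,W,\mu)$, by Lemma \ref{le:SDE}. Its payoff is
\[
J(\alpha)=\E\left[\int_0^Tf(t,X^\alpha_t,\mu_t,\alpha(t,X^\alpha_t,\mu))\,dt+g(X^\alpha_T,\mu_T)\right].
\]

\begin{definition}[{\cite[Definition 2.5]{Lacker20}}]\label{def:MFE}
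A \emph{weak (semi-Markov) MFE} consists of a complete filtered probability space $(\Omega,\F,\FF,\PP)$, an $\FF$-Brownian motion $W$, a semi-Markov $\alpha^*:\Theta\to A$, and continuous adapted processes $X^*$ and $\mu$, valued in $\R^d$ and $\cP(\R^d)$, such that:
\begin{enumerate}[(i)]
\item $\xi:=X^*_0$ has law $\lambda$, and $\xi,W,\mu$ are independent;
\item $X^*=X^{\alpha^*}$;
\item $J(\alpha)\le J(\alpha^*)$ for all semi-Markov $\alpha:\Theta\to A$;
\item $\mu_t=\cL(X^*_t\,|\,\mu_{\wedge t})$ a.s., for every $t\in[0,T]$.
\end{enumerate}
\end{definition}

\subsection{The limit theorem}

\begin{theorem}[{Lacker \cite[Theorem 2.7]{Lacker20}}]\label{th:main}
Under Assumptions A and B, let $\bm\alpha^n\in\A_n^n$ be closed-loop $\epsilon_n$-Nash equilibria, where $\epsilon_n\to0$, and let $\mu^n$ be their empirical measure flows. Then $(\cL(\mu^n))_{n\ge1}$ is tight on $\cM$, and each of its limit points is the law of the flow $\mu$ of a weak MFE.
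\end{theorem}

\subsection{Plan of the proof}\label{se:plan}

Let $V_n=\frac1n\sum_kJ^n_k(\bm\alpha^n)$, and suppose $\cL(\mu^n)\to M$. We first construct a control $\alpha^*$ which reproduces the limiting flow and earns at least $\lim V_n$. Next, we pick a player uniformly at random, remove that player's drift, and let $R^n$ be the joint law of that player's path and the empirical flow. Identity \eqref{eq:key} gives $R^n\to\W\otimes M$. If $v(Q)$ denotes the value of the one-player control problem posed under a driftless law $Q$, the proof ends with the chain
\begin{equation}\label{eq:chain}
\sup_\alpha J(\alpha)=v(\W\otimes M)\le\liminf_n v(R^n)\le\lim_n\,(V_n+\epsilon_n)\le J(\alpha^*).
\end{equation}

Apart from textbook measure theory and stochastic calculus, we use three classical results.
\begin{enumerate}
\item[(S)] \emph{Selection} \cite[Theorem 18.18]{Kechris}. If $E,E'$ are Polish and a Borel set $D\subset E\times E'$ has a nonempty compact section over every point of $E$, then $D$ contains the graph of a Borel map $E\to E'$.
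\item[(E)] \emph{Extension} \cite[Theorem 4.1]{Dugundji}. A continuous map from a closed subset of a metric space into a convex subset of a normed space extends continuously to the whole space, with values in the same convex set.
\item[(V)] \emph{Veretennikov's theorem} \cite{Ver}. If $B:[0,T]\times\R^d\to\R^d$ is bounded and Borel, then every weak solution of $dX_t=B(t,X_t)\,dt+dW_t$ is adapted to the completed filtration of $(X_0,W)$.
\end{enumerate}
The last is needed only because Definition \ref{def:MFE} is phrased in terms of strong solutions.

\section{Proof of the limit theorem}\label{se:proof}

Let $\bm X=(X^1,\ldots,X^n)$ solve \eqref{eq:nSDE} with the controls $\bm\alpha^n=(\alpha^{n,1},\ldots,\alpha^{n,n})$, on a filtered space with probability $\PP^n$. Suppressing $n$ where possible, we write
\[
a^k_t=\alpha^{n,k}(t,\bm X),\qquad b^k_t=b(t,X^k_t,\mu^n_t,a^k_t).
\]

\subsection{Tightness}

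This step is standard; compare \cite[Proposition 2.2]{Sznitman}.

\begin{lemma}\label{le:tight}
The sequence $(\cL(\mu^n))$ is tight on $\cM$.
\end{lemma}
\begin{proof}
Each $X^k$ is the sum of a process with law $\W$ and a $c$-Lipschitz path started at $0$. Given $\delta>0$, there are therefore compact sets $D_j\subset\cC$ with $\PP^n(X^k\notin D_j)\le\delta4^{-j}$ for all $n$, $k$ and $j\ge1$. By Markov's inequality, $\frac1n\sum_k\delta_{X^k}$ lies with probability at least $1-\delta$ in
\[
\{p\in\cP(\cC):p(\cC\setminus D_j)\le2^{-j}\text{ for all }j\ge1\}.
\]
This set is compact by Prokhorov's theorem, and the map $\cP(\cC)\to\cM$ sending a measure to its flow of marginals is continuous.
\end{proof}

From now on we restrict to a subsequence along which $\cL(\mu^n)\to M$. We take a complete probability space carrying independent $\xi\sim\lambda$, $W$ and $\mu\sim M$, with $W$ a Brownian motion, and let $\FF$ be their completed filtration. The notation $X^\alpha$ and $J(\alpha)$ refers to this space.

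\subsection{Identification of the limiting dynamics}

\begin{proposition}\label{pr:dynamics}
There is a semi-Markov $\alpha^*:\Theta\to A$ such that $\cL(X^{\alpha^*}_t\,|\,\mu)=\mu_t$ a.s.\ for every $t$, and such that $\lim_nV_n\le J(\alpha^*)$ along a further subsequence.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We construct $\alpha^*$. Define a measure $\Gamma^n$ of mass $T$ on $\Theta\times A$ by
\[
\int\psi\,d\Gamma^n=\frac1n\sum_{k=1}^n\E\int_0^T\psi(t,X^k_t,\mu^n_{\wedge t},a^k_t)\,dt.
\]
If $\psi$ is bounded, continuous and independent of $a$, the right side is $\E[\Psi(\mu^n)]$ for the bounded continuous function $\Psi(m)=\int_0^T\langle m_t,\psi(t,\cdot,m_{\wedge t})\rangle\,dt$, and so it tends to $\E[\Psi(\mu)]$. Thus the $\Theta$-marginals of $\Gamma^n$ converge weakly. As $A$ is compact, $\Gamma^n$ converges weakly to some $\Gamma$ along a further subsequence. Disintegrating $\Gamma$ over its $\Theta$-marginal gives a Borel map $\Lambda:\Theta\to\cP(A)$ with
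\begin{equation}\label{eq:Gamma}
\int\psi\,d\Gamma=\E\int_0^T\!\int_{\R^d}\int_A\psi(t,x,\mu_{\wedge t},a)\,\Lambda(t,x,\mu_{\wedge t})(da)\,\mu_t(dx)\,dt
\end{equation}
for all bounded Borel $\psi$.

For $(t,x,m)\in\Theta$, the set $K(t,x,m_t)$ is closed and convex, so it contains the mean of $(b,f)(t,x,m_t,\cdot)$ under $\Lambda(t,x,m)$. That is, some $a\in A$ satisfies
\begin{equation}\label{eq:select}
b(t,x,m_t,a)=\langle\Lambda(t,x,m),b(t,x,m_t,\cdot)\rangle,\qquad
f(t,x,m_t,a)\ge\langle\Lambda(t,x,m),f(t,x,m_t,\cdot)\rangle.
\end{equation}
These conditions define a Borel subset of $\Theta\times A$ with nonempty compact sections. Let $\widehat\alpha$ be a Borel selector, given by (S), and set $\alpha^*(t,x,m)=\widehat\alpha(t,x,m_{\wedge t})$.

\medskip\noindent
\textbf{Step 2.} We show that $\mu$ solves the Fokker--Planck equation of $\alpha^*$. Fix $\theta\in\R^d$, let $\varphi(x)=e^{i\theta\cdot x}$ and $L\varphi=b\cdot\nabla\varphi+\frac12\Delta\varphi$, and put
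\[
N_t=\langle\mu_t-\lambda,\varphi\rangle-\int_0^t\big\langle\mu_r,L\varphi(r,\cdot,\mu_r,\alpha^*(r,\cdot,\mu))\big\rangle\,dr.
\]
This process is bounded and adapted to the filtration of $\mu$, and $N_0=0$ by the law of large numbers. For $s<t$, It\^o's formula gives
\begin{equation}\label{eq:Ito}
\langle\mu^n_t-\mu^n_s,\varphi\rangle=\frac1n\sum_{k=1}^n\int_s^tL\varphi(r,X^k_r,\mu^n_r,a^k_r)\,dr+\frac1n\sum_{k=1}^n\int_s^t\nabla\varphi(X^k_r)\cdot dW^k_r.
\end{equation}
The last term has second moment at most $|\theta|^2T/n$. Letting $n\to\infty$ shows that $|\langle\mu_t-\mu_s,\varphi\rangle|\le\|L\varphi\|_\infty(t-s)$ a.s. Since $\mu$ is continuous, $N$ has Lipschitz paths.

Now multiply \eqref{eq:Ito} by $h(\mu^n_{\wedge s})$, where $h\in C_b(\cM)$, and take expectations:
\[
\E\big[h(\mu^n_{\wedge s})\langle\mu^n_t-\mu^n_s,\varphi\rangle\big]=\int 1_{[s,t]}(r)\,h(m_{\wedge s})\,L\varphi(r,x,m_r,a)\,\Gamma^n(dr,dx,dm,da).
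\]
The integrand is bounded, and it is continuous off the $\Gamma$-null set where $r\in\{s,t\}$. We may thus pass to the limit, and \eqref{eq:Gamma} and the equality in \eqref{eq:select} turn the result into $\E[h(\mu_{\wedge s})(N_t-N_s)]=0$. Hence $N$ is a martingale with Lipschitz paths, and so $N\equiv0$. By continuity in $\theta$, one null set serves for all $\theta$. In other words, $\mu$ almost surely solves the forward equation \eqref{eq:FP} with the drift $B(t,x)=b(t,x,\mu_t,\alpha^*(t,x,\mu))$.

\medskip\noindent
\textbf{Step 3.} Let $(\nu_t)$ be the flow of marginals of $\cL(X^{\alpha^*}\,|\,\mu)$. By independence, $W$ is a Brownian motion for the filtration $(\F_t\vee\sigma(\mu))_t$. Applying It\^o's formula to $\varphi(X^{\alpha^*})$ and conditioning on $\mu$, we see that $\nu$ almost surely solves the same equation \eqref{eq:FP}, first for rational $(t,\theta)$ and then for all $(t,\theta)$ by continuity. Lemma \ref{le:FP} gives $\nu=\mu$ a.s. Finally,
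\begin{align*}
V_n&=\int f(t,x,m_t,a)\,d\Gamma^n+\E\langle\mu^n_T,g(\cdot,\mu^n_T)\rangle
\ \longrightarrow\ \int f(t,x,m_t,a)\,d\Gamma+\E\langle\mu_T,g(\cdot,\mu_T)\rangle.
\end{align*}
By \eqref{eq:Gamma} and the inequality in \eqref{eq:select}, the limit is at most
\[
\E\left[\int_0^T\big\langle\mu_t,f(t,\cdot,\mu_t,\alpha^*(t,\cdot,\mu))\big\rangle\,dt+\langle\mu_T,g(\cdot,\mu_T)\rangle\right],
\]
which equals $J(\alpha^*)$ because $\mu=\nu$.
\end{proof}

\subsection{Removing the drift of a player}

We come to the main step. Define
\[
Z^k=\exp\Big(-\int_0^Tb^k_t\cdot dW^k_t-\frac12\int_0^T|b^k_t|^2dt\Big),\qquad d\QQ^k=Z^k\,d\PP^n,
\]
and let
\[
R^n=\frac1n\sum_{k=1}^n\QQ^k\circ(X^k,\mu^n)^{-1}\in\cP(\cC\times\cM).
\]
Under $\QQ^k$, player $k$ has no drift, while the others keep their feedback rules and go on reacting to $X^k$.

\begin{lemma}\label{le:decouple}
For Borel functions $h:\cC\to[-1,1]$ and $G:\cM\to[-1,1]$,
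\begin{equation}\label{eq:decouple}
\Big|\int h(w)G(m)\,R^n(dw,dm)-\langle\W,h\rangle\,\E[G(\mu^n)]\Big|\le\frac{e^{c^2T/2}}{\sqrt n}.
\end{equation}
Consequently $R^n\to\W\otimes M$ weakly.
\end{lemma}
\begin{proof}
Let $U_k=Z^kh(X^k)$. By Girsanov's theorem, $X^k$ has law $\W$ under $\QQ^k$. For $j\neq k$, the product $Z^jZ^k$ is the stochastic exponential of $-\int b^j\cdot dW^j-\int b^k\cdot dW^k$. Under $Z^jZ^k\,d\PP^n$, the pair $(X^j,X^k)$ is therefore a $2d$-dimensional Brownian motion with initial law $\lambda\otimes\lambda$, that is, it has law $\W\otimes\W$. Hence
\[
\E[U_k]=\langle\W,h\rangle,\qquad \E[U_jU_k]=\langle\W,h\rangle^2,\qquad \E[U_k^2]\le\E[(Z^k)^2]\le e^{c^2T}.
\]
So the $U_k$ are uncorrelated, and their average $\overline U$ has variance at most $e^{c^2T}/n$. The left side of \eqref{eq:decouple} is $|\E[(\overline U-\E\overline U)G(\mu^n)]|$, and the bound follows from the Cauchy--Schwarz inequality.

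Taking $h=1$ or $G=1$ shows that both marginals of $R^n$ converge, so $(R^n)$ is tight. Taking continuous $h$ and $G$ identifies every limit point as $\W\otimes M$.
\end{proof}

\begin{remark}
The average over $k$ cannot be omitted. If $d=1$ and every player uses the drift $\tanh(X^1_t)$, then $X^1$ steers the whole population under $\QQ^1$, however large $n$ is.
\end{remark}

\subsection{Optimality}\label{se:optimality}

Give $\cC\times\cM$ the filtration generated by its coordinate process $(w_t,m_t)$. Call $Q\in\cP(\cC\times\cM)$ \emph{driftless} if $w-w_0$ is a $Q$-Brownian motion for this filtration. The laws $\W\otimes M$ and $\QQ^k\circ(X^k,\mu^n)^{-1}$ are driftless. So is $R^n$, since the property is preserved by mixtures. For a bounded progressive $\R^d$-valued process $u$ and a driftless $Q$, set
\[
\cE(u)=\exp\Big(\int_0^Tu_t\cdot dw_t-\frac12\int_0^T|u_t|^2dt\Big),\qquad \|u\|_Q^2=\E^Q\int_0^T|u_t|^2dt.
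\]
For semi-Markov $\alpha:\Theta\to A$, set
\[
b^\alpha_t=b(t,w_t,m_t,\alpha(t,w_t,m)),\qquad F^\alpha=\int_0^Tf(t,w_t,m_t,\alpha(t,w_t,m))\,dt+g(w_T,m_T),
\]
and define
\[
J(Q,\alpha)=\E^Q[\cE(b^\alpha)F^\alpha],\qquad v(Q)=\sup_{\alpha\text{ semi-Markov}}J(Q,\alpha).
\]
By Lemma \ref{le:SDE}, the law of $(X^\alpha,\mu)$ has density $\cE(b^\alpha)$ with respect to $\W\otimes M$. Thus
\begin{equation}\label{eq:value}
\sup_\alpha J(\alpha)=v(\W\otimes M).
\end{equation}
The next lemma is the only place where the Nash property is used.

\begin{lemma}\label{le:Nash}
For every $n$, we have $v(R^n)\le V_n+\epsilon_n$.
\end{lemma}
\begin{proof}
Fix a semi-Markov $\alpha$. The feedback $\alpha(t,X^k_t,\mu^n)$ is a nonanticipative function of $\bm X$, and so defines a control in $\A_n$. Change the measure $\QQ^k$ by the density $\cE(b^\alpha)(X^k,\mu^n)$. By Girsanov's theorem, $X^k$ acquires the drift $b(t,X^k_t,\mu^n_t,\alpha(t,X^k_t,\mu^n))$, while the initial law and the equations of the other players are unaffected. Under the new measure, $\bm X$ is thus a weak solution of \eqref{eq:nSDE} in which player $k$ alone has switched to this feedback. The Nash property gives
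\[
\E^{\QQ^k}\big[(\cE(b^\alpha)F^\alpha)(X^k,\mu^n)\big]\le J^n_k(\bm\alpha^n)+\epsilon_n.
\]
Since $\QQ^k\circ(X^k,\mu^n)^{-1}\ll R^n$, a version of $\cE(b^\alpha)$ constructed under $R^n$ serves for every $k$. Averaging over $k$ yields $J(R^n,\alpha)\le V_n+\epsilon_n$.
\end{proof}

The last ingredient concerns a single player and makes no reference to the game.

\begin{lemma}\label{le:lsc}
If $Q_n$ and $Q$ are driftless and $Q_n\to Q$ weakly, then $v(Q)\le\liminf_nv(Q_n)$.
\end{lemma}
\begin{proof}
For every driftless $P$ and all progressive $u,u'$ bounded by $c$,
\begin{equation}\label{eq:stability}
\E^P[\cE(u)^2]\le e^{c^2T},\qquad \E^P|\cE(u)-\cE(u')|\le C\|u-u'\|_P,
\end{equation}
with $C=2e^{c^2T/2}(1+c\sqrt T)$. The first bound holds because $\cE(u)^2\le e^{c^2T}\cE(2u)$. For the second, It\^o's isometry bounds the $L^2(P)$ norm of $\log\cE(u)-\log\cE(u')$ by $(1+c\sqrt T)\|u-u'\|_P$; now use $|e^y-e^z|\le(e^y+e^z)|y-z|$ and Cauchy--Schwarz.

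\medskip\noindent
\textbf{Step 1.} We show that $J(Q_n,\beta)\to J(Q,\beta)$ for each \emph{continuous} semi-Markov $\beta$. Let $u=b^\beta$, and let $u^\ell$ be obtained by freezing $u$ at the left endpoints of $\ell$ equal subintervals of $[0,T]$. The stochastic integral of $u^\ell$ is a finite sum, so $\cE(u^\ell)F^\beta$ is a continuous function on $\cC\times\cM$. It is bounded in $L^2(Q_n)$ uniformly in $n$, and hence its $Q_n$-expectation tends to its $Q$-expectation. Also $\|u-u^\ell\|_{Q_n}\to\|u-u^\ell\|_Q$, because $\int_0^T|u_t-u^\ell_t|^2dt$ is bounded and continuous. By \eqref{eq:stability},
\[
\limsup_n|J(Q_n,\beta)-J(Q,\beta)|\le2C\|F^\beta\|_\infty\|u-u^\ell\|_Q.
\]
The right side vanishes as $\ell\to\infty$, since $u$ is bounded and has continuous paths.

\medskip\noindent
\textbf{Step 2.} Let $\alpha$ be any semi-Markov control, and let $\pi$ be the image on $\Theta$ of $dt\otimes Q$ under $(t,w,m)\mapsto(t,w_t,m_{\wedge t})$. By Lusin's theorem and (E), there is a continuous $\widehat\beta_j:\Theta\to A$ which equals $\alpha$ outside a set of $\pi$-measure at most $1/j$. Then $\beta_j(t,x,m)=\widehat\beta_j(t,x,m_{\wedge t})$ is continuous and semi-Markov, and $\beta_j(t,w_t,m)=\alpha(t,w_t,m)$ outside a set of $dt\otimes Q$-measure at most $1/j$. As $b$ and $f$ are bounded, $\|b^{\beta_j}-b^\alpha\|_Q\to0$ and $F^{\beta_j}\to F^\alpha$ in $L^2(Q)$. By \eqref{eq:stability} and Step 1,
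\[
J(Q,\alpha)=\lim_jJ(Q,\beta_j)=\lim_j\lim_nJ(Q_n,\beta_j)\le\liminf_nv(Q_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Tightness is Lemma \ref{le:tight}. Given a limit point $M$, take $\alpha^*$ and the subsequence from Proposition \ref{pr:dynamics}, and let $X^*=X^{\alpha^*}$. Conditions (i) and (ii) of Definition \ref{def:MFE} hold by construction. Condition (iv) follows by conditioning the identity $\cL(X^*_t\,|\,\mu)=\mu_t$ on $\mu_{\wedge t}$. Condition (iii) is the chain \eqref{eq:chain}. Indeed, its equality is \eqref{eq:value}, its first inequality follows from Lemmas \ref{le:decouple} and \ref{le:lsc}, its second from Lemma \ref{le:Nash}, and its third from Proposition \ref{pr:dynamics}.
\end{proof}

\section{Relaxed equilibria}\label{se:relaxed}

There is a variant of Theorem \ref{th:main} without Assumption B, namely \cite[Theorem 3.9]{Lacker20}, and we check that it can be recovered too. The \emph{relaxed game} has action set $\cP(A)$, with $b$ and $f$ extended by integration. Its weak MFE are called \emph{weak relaxed MFE}.

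\begin{corollary}
Under Assumption A alone, Theorem \ref{th:main} holds with weak relaxed MFE in place of weak MFE.
\end{corollary}
\begin{proof}
The set $\cP(A)$ is affinely homeomorphic to a compact convex subset of $\ell^2$, and the extended coefficients are bounded, continuous, and affine in the action. So the relaxed game satisfies Assumptions A and B. By Theorem \ref{th:main}, it suffices to show that $\bm\alpha^n$ remains an $\epsilon_n$-Nash equilibrium in the relaxed game. We use the classical comparison of Hamiltonians \cite{DV}.

Let $\Lambda$ be a relaxed deviation of player $k$, let $P^\Lambda$ be the resulting law on $\cC^n$, and let $W^1,\ldots,W^n$ be the driving Brownian motions. The martingale representation property is preserved by equivalent changes of measure \cite[Section III.5]{JS}. The realized payoff $G$ of player $k$, which is bounded, can therefore be written as
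\[
G=\E^{P^\Lambda}[G\,|\,\bm X_0]+\sum_{j=1}^n\int_0^TH^j_t\cdot dW^j_t,
\]
with $H$ square integrable and predictable for the canonical filtration. By (S), choose $\beta\in\A_n$ maximizing $a\mapsto f(t,X^k_t,\mu^n_t,a)+H^k_t\cdot b(t,X^k_t,\mu^n_t,a)$ pointwise. Let $P^\beta$ be the law when player $k$ uses $\beta$ instead of $\Lambda$, and let $\delta b_t$ and $\delta f_t$ be the resulting changes in that player's drift and running reward. Under $P^\beta$, the process $W^k$ has drift $\delta b$, the other $W^j$ have none, and the law of $\bm X_0$ is unchanged. Since $dP^\beta/dP^\Lambda\in L^2(P^\Lambda)$, the variable $(\int_0^T|H_t|^2dt)^{1/2}$ is $P^\beta$-integrable, so the martingale parts of the integrals have mean zero under $P^\beta$. The payoff of $\beta$ thus exceeds that of $\Lambda$ by
\[
\E^{P^\beta}\int_0^T(\delta f_t+H^k_t\cdot\delta b_t)\,dt\ge0.
\]
Hence no relaxed deviation gains more than $\epsilon_n$.
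\end{proof}

\appendix

\section{SDEs with random coefficients and forward equations}\label{ap:SDE}

\subsection{Well-posedness}

The first lemma, also found in \cite[Appendix A]{Lacker20} with a different proof, gives meaning to \eqref{eq:MFSDE}. Let $\xi\sim\lambda$, the Brownian motion $W$, and $\mu\sim M$ be independent, with completed filtration $\FF$. The notation $\cE$ is that of Section \ref{se:optimality}.

\begin{lemma}\label{le:SDE}
If $B:\Theta\to\R^d$ is bounded and semi-Markov, then
\[
X_t=\xi+\int_0^tB(s,X_s,\mu)\,ds+W_t
\]
has a unique $\FF$-adapted solution. The law of $(X,\mu)$ is $P:=\cE(u)\cdot(\W\otimes M)$, where $u_t=B(t,w_t,m)$.
\end{lemma}
\begin{proof}
Let $X$ be an $\FF$-adapted solution. Remove its drift by Girsanov's theorem in the filtration $(\F_t\vee\sigma(\mu))_t$, for which $W$ is a Brownian motion. Under the new measure, $X-\xi$ is a Brownian motion independent of the time-zero variable $(\xi,\mu)$, whose law is unchanged. So $(X,\mu)$ has law $\W\otimes M$ under the new measure, and undoing the change shows that $\cL(X,\mu)=P$.

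Now work on $\cC\times\cM$ under $P$, and put $y_t=w_t-\int_0^tu_s\,ds$. By Girsanov's theorem, $y-y_0$ is a Brownian motion for the filtration $(\sigma(w_{\wedge t},m))_t$, and $(y,m)$ has law $\W\otimes M$. Fix $t$ and condition on $m_{\wedge t}$, which is known at time zero in this filtration. Under almost every conditional law, $w$ is a weak solution on $[0,t]$ of an SDE driven by $y-y_0$ with a nonrandom bounded drift coefficient. By (V), $w_t$ is then a function of $y_{\wedge t}$. Hence the conditional law of $w_t$ given $(y_{\wedge t},m_{\wedge t})$ is $P$-a.s.\ a point mass.

Thus $w$ is adapted to the completed filtration of $(y,m)$, and in particular $w=S(y,m)$ holds $P$-a.s.\ for a Borel map $S$. Since $(\xi+W,\mu)$ has the same law as $(y,m)$, the process $S(\xi+W,\mu)$ is an $\FF$-adapted solution. Any $\FF$-adapted solution $X$ has $\cL(X,\mu)=P$, and so equals $S(\xi+W,\mu)$ a.s.
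\end{proof}

\subsection{Forward equations}

The second lemma is classical, and we include the usual proof by Duhamel's formula.

\begin{lemma}\label{le:FP}
Let $B:[0,T]\times\R^d\to\R^d$ be bounded and Borel. At most one $m\in\cM$ satisfies
\begin{equation}\label{eq:FP}
\langle m_t,\varphi\rangle=\langle\lambda,\varphi\rangle+\int_0^t\big\langle m_s,B(s,\cdot)\cdot\nabla\varphi+\tfrac12\Delta\varphi\big\rangle\,ds
\end{equation}
for all $t\in[0,T]$ and all $\varphi(x)=e^{i\theta\cdot x}$, $\theta\in\R^d$.
\end{lemma}
\begin{proof}
Let $\rho$ be the difference of two solutions, and let $p_r$ be the centered Gaussian density with covariance $rI$. Since $\Delta\varphi=-|\theta|^2\varphi$ and $p_r*\varphi=e^{-r|\theta|^2/2}\varphi$, variation of constants gives
\[
\langle\rho_t,\varphi\rangle=\int_0^t\big\langle\rho_s,B(s,\cdot)\cdot(\nabla p_{t-s}*\varphi)\big\rangle\,ds.
\]
We have $\int|\nabla p_r|\le\sqrt{d/r}$. By Fubini's theorem and uniqueness of Fourier transforms, $\rho_t$ therefore has the density $z\mapsto\int_0^t\int B(s,x)\cdot\nabla p_{t-s}(x-z)\,\rho_s(dx)\,ds$, and its total variation satisfies
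\[
\|\rho_t\|\le\|B\|_\infty\sqrt d\int_0^t\frac{\|\rho_s\|}{\sqrt{t-s}}\,ds.
\]
For $\kappa>0$, the finite number $D=\sup_te^{-\kappa t}\|\rho_t\|$ thus obeys $D\le\|B\|_\infty\sqrt{\pi d/\kappa}\,D$. Taking $\kappa$ large gives $\rho=0$.
\end{proof}

\end{document}
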